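# Resonance interactions of vector breathers in the $n$-component Hirota equation: polygon rule, sharp counting and elastic limits

Claude

*Autonomous unpublished manuscript*

**Abstract**

This work determines the resonance interactions of vector breathers in the focusing $n$-component Hirota equation on a general plane-wave background. The dressing matrix may have any number of simple poles, with residues of any rank. Each eigenvalue defines a convex polygon. For data in general position, its lower edges are the incoming breathers and its upper edges are the outgoing ones. All shifts are explicit, and the error is exponentially small, uniformly in space. We then ask for which $p\le p'$ one eigenvalue can turn $p$ breathers into $p'$ breathers, or conversely. For rank one the exact condition is $p+p'\le n+1$. For arbitrary rank the threshold for $p'$ is $n\min(p,n)^{1/3}$, up to absolute constants, so the largest resonance has order $n^{4/3}$ breathers. We also prove that every resonance is a limit of elastic collisions with merging eigenvalues. For the two-component process $\mathrm{I}+\mathrm{II}\leftrightarrow\mathrm{III}$ studied by Bo and Wang, we obtain the exact criterion for fusion. It shows that the higher-order parameter $\epsilon$ can reverse the process or suppress it.

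*Key words:* coupled Hirota equation; dressing method; vector breathers; resonant interactions; convex polygons.

## 1 Introduction

Breathers are the counterparts of solitons on a nonzero background. In the scalar nonlinear Schrödinger equation they collide elastically, so their number is conserved. Multicomponent integrable systems behave differently. Zakharov and Manakov [1] showed that solitons of the three-wave system can fuse and decay, and they related this to the merging of eigenvalues.

For the Manakov system, Kraus, Biondini and Kovačič [2] divided vector breathers into types I, II and III. Raskovalov and Gelash [3, 4] found the resonance $\mathrm{I}+\mathrm{II}\leftrightarrow\mathrm{III}$, computed the two-breather shifts, and interpreted the resonance as a collision with an infinite shift. Inelastic breather interactions were also reported for a three-mode fibre [5], and three-branch resonances for a coupled fourth-order model [6]. In other equations, resonant patterns have been described by comparing Plücker coordinates. This was done for KP solitons [7, 8] and for the periodic two-dimensional Volterra system, where Bury, Mikhailov and Wang [9] classified the rank-one solutions.

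The model considered here is the focusing $n$-component Hirota equation
$$
\mathrm{i}q_t+q_{xx}+2|q|^2q+\mathrm{i}\epsilon\left[q_{xxx}+3|q|^2q_x+3(q^\dagger q_x)q\right]=0,\qquad q\in\mathbb C^n, \tag{1.1}
$$
where the real parameter $\epsilon$ measures third-order dispersion and self-steepening. For $\epsilon=0$ it is the Manakov system.

Bo and Wang [10] recently extended the three-breather resonance to Eq. (1.1) with $n=2$, equal background wave numbers and residues of rank one. They verified the matching of wave numbers and frequencies, and illustrated two-pole interactions and the merging of eigenvalues by plots. They also concluded that $\epsilon$ changes only velocities and periods, and never prevents the resonance.

In this work we treat any $n$, any plane wave, any number of eigenvalues and any ranks. The main results are as follows.

1. The incoming and outgoing breathers, with their positions and phases, are read off from convex polygons (Theorem 1).
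2. In the setting of [10], fusion occurs exactly when $\cos\alpha+\epsilon A\sinh\xi\,(4\cos^2\alpha-1)>0$. This corrects the conclusion of [10] about $\epsilon$ (Theorem 2).
3. Resonances $p\leftrightarrow p'$ with $p\le p'$ exist up to $p'\asymp n\min(p,n)^{1/3}$ and not beyond. A single breather can decay into $n$ breathers and no more (Theorem 3).
4. Every resonance is a limit of elastic collisions (Theorem 4).

Theorem 3 rests on a link with parametric matroid optimization. There, Dey [11] proved the upper bound $O(nr^{1/3})$ for the number of base changes in rank $r$, and Eppstein [12] proved the matching lower bound. We adapt both arguments. The additional steps are to realize every planar configuration by a plane wave of Eq. (1.1), and to control the incoming and outgoing numbers simultaneously.

The rest of the paper is arranged as follows. Section 2 constructs the solutions and Section 3 describes the elementary breathers. Section 4 derives the polygon rule and applies it to two components. Section 5 counts the breathers in a resonance, and Section 6 treats merging eigenvalues. Section 7 concludes.

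## 2 Derivation of the multibreather solutions of arbitrary rank

We number matrix rows and columns from $0$ to $n$. Eq. (1.1) is the compatibility condition of $\Phi_x=\mathbf U\Phi$ and $\Phi_t=\mathbf V\Phi$, where
$$
\mathbf U=\mathrm{i}(\mu E+Q),\qquad
\mathbf V=\mathrm{i}(\mu^2E+\mu Q+R_2)+\mathrm{i}\epsilon(\mu^3E+\mu^2Q+\mu R_2+R_3), \tag{2.1}
$$
with $E=\operatorname{diag}(1,0,\dots,0)$, $J=2E-\mathbf I$ and
$$
Q=\begin{pmatrix}0&q^\dagger\\ q&0\end{pmatrix},\qquad R_2=-\mathrm{i}JQ_x-JQ^2,\qquad R_3=-Q_{xx}-2Q^3+\mathrm{i}[Q_x,Q].
$$
The spectral parameter $\mu$ is $2\lambda$ in the notation of [10].

As the seed we take the plane wave
$$
q_l=a_le^{\mathrm{i}\vartheta_l},\qquad \vartheta_l=b_lx-\Omega(-b_l)t,\qquad
\Omega(z)=z^2-2A^2+\epsilon(z^3-3A^2z+3S), \tag{2.2}
$$
where $a_l\in\mathbb C$, $b_l\in\mathbb R$, $A^2=\sum|a_l|^2$ and $S=\sum|a_l|^2b_l$. By the $U(n)$ invariance of Eq. (1.1), we may assume that the nonzero components have distinct $b_l$.

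With $G=\operatorname{diag}(1,e^{\mathrm{i}\vartheta_1},\dots,e^{\mathrm{i}\vartheta_n})$, a fundamental solution is
$$
\Phi=G\exp\left[\mathrm{i}xL+\mathrm{i}t\,\Omega(L)\right],\qquad
L=\begin{pmatrix}\mu&a^\dagger\\ a&-\operatorname{diag}(b_l)\end{pmatrix}. \tag{2.3}
$$
Indeed, the gauge $G$ turns (2.1) into commuting constant matrices $\mathrm{i}L$ and $\mathrm{i}W$. The top row of $W$ has the entries
$$
\mu^2-A^2+\epsilon(\mu^3-\mu A^2+2S),\qquad a_l^*\left[\mu-b_l+\epsilon(\mu^2-\mu b_l+b_l^2-2A^2)\right],
$$
and so does the top row of $\Omega(L)$. Hence $\mathbf e_0^TL^j(W-\Omega(L))=0$ for every $j$. If all $a_l\ne0$ and all $b_l$ are distinct, the rows $\mathbf e_0^TL^j$ span $\mathbb C^{n+1}$, so $W=\Omega(L)$. The other cases follow by continuity.

Let $\operatorname{Im}\mu<0$. Every root $z$ of
$$
f(z):=z-\sum_l\frac{|a_l|^2}{z+b_l}=\mu \tag{2.4}
$$
is an eigenvalue of $L$, with eigenvector $v(z)=\big(1,\frac{a_1}{z+b_1},\dots,\frac{a_n}{z+b_n}\big)^T$. Direct subtraction gives
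$$
f(z)-f(w)^*=(z-w^*)\,v(w)^\dagger v(z), \tag{2.5}
$$
so all roots lie in the lower half-plane. If $a_l=0$, then $\mathbf e_l$ is a further eigenvector, with the real eigenvalue $-b_l$. We call it *null*.

Throughout, $\mu$ is taken away from the finitely many branch points, so that the roots of (2.4) are simple. There are then $n+1$ independent eigenpairs $(z_\nu,v_\nu)$, which we call the *modes* at $\mu$. To each mode we attach a phase and a point of the plane:
$$
\theta_\nu=\mathrm{i}z_\nu x+\mathrm{i}\Omega(z_\nu)t,\qquad P_\nu=(h_\nu,g_\nu)=-\big(\operatorname{Im}z_\nu,\operatorname{Im}\Omega(z_\nu)\big). \tag{2.6}
$$
Thus $|e^{\theta_\nu}|=e^{h_\nu x+g_\nu t}$. We draw $h$ horizontally and $g$ vertically.

Next, choose distinct eigenvalues $\mu_1,\dots,\mu_N$ in the lower half-plane. For each $m$, choose a constant $(n+1)\times r_m$ matrix $C_m$ of rank $r_m\le n$, with rows indexed by the modes at $\mu_m$. Put $C=\operatorname{diag}(C_1,\dots,C_N)$. Column $\kappa$ of $C$ defines the vector
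$$
y_\kappa=\sum_\nu C_{\nu\kappa}e^{\theta_\nu}v_\nu .
$$
We write $\mu_\kappa$ and $\mu_\nu$ for the eigenvalue to which a column or a mode belongs.

We use the dressing method in its standard form [13, 14]. In the gauge $G$, one step multiplies the wave functions by
$$
\chi(\mu)=\mathbf I-\frac{\mu_\kappa-\mu_\kappa^*}{\mu-\mu_\kappa^*}\,\frac{y_\kappa y_\kappa^\dagger}{|y_\kappa|^2},
$$
and adds to $e^{-\mathrm{i}\vartheta_l}q_l$ the $(l,0)$ entry of the coefficient of $\mu^{-1}$ in $\chi$. The steps for all columns may be performed successively in any order. They produce the solution
$$
q_l=e^{\mathrm{i}\vartheta_l}\left[a_l+\mathrm{i}\,(Y\Gamma^{-1}Y^\dagger)_{l0}\right],\qquad
\Gamma_{\kappa\kappa'}=\frac{y_\kappa^\dagger y_{\kappa'}}{\mathrm{i}(\mu_{\kappa'}-\mu_\kappa^*)}, \tag{2.7}
$$
where $Y$ has the columns $y_\kappa$. The solutions of [10] correspond to $n=2$, $b=0$, $r_m=1$ and $\mu_m=2\lambda_m^*$.

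Formula (2.7) has a useful geometric meaning. The matrix $\Gamma$ is the Gram matrix of the independent functions $e^{-\mathrm{i}\mu_\kappa s}y_\kappa$ in $L^2(0<s<\infty;\mathbb C^{n+1})$, and $Y$ lists their values at $s=0$. Hence $\Gamma>0$, and $q$ depends only on the span $Z$ of these functions.

This span lies in the fixed finite-dimensional space $\mathcal H$ with basis $u_\nu=e^{-\mathrm{i}\mu_\nu s}v_\nu$. If $\mathcal P_Z$ is the orthogonal projector onto $Z$ and $\mathrm{ev}:\mathcal H\to\mathbb C^{n+1}$ is evaluation at $s=0$, then
$$
Y\Gamma^{-1}Y^\dagger=\mathrm{ev}\,\mathcal P_Z\,\mathrm{ev}^\dagger .
$$
The exterior product of the spanning functions is
$$
\Psi=\sum_B\Delta_B\,e^{\theta_B}u_B,\qquad \theta_B=\sum_{\nu\in B}\theta_\nu,\qquad u_B=\bigwedge_{\nu\in B}u_\nu, \tag{2.8}
$$
where $\Delta_B$ is the maximal minor of $C$ on the rows $B$. We call $B$ a *basis* if $\Delta_B\neq0$.

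Let $q'$, $Z'$, $\Psi'$ come from other constant matrices of the same sizes. Let $\varphi$ be the largest principal angle between $Z$ and $Z'$, so that $\|\mathcal P_Z-\mathcal P_{Z'}\|=\sin\varphi$. The quotient $|\langle\Psi,\Psi'\rangle|/(\|\Psi\|\|\Psi'\|)$ is the product of the cosines of all principal angles, so it is at most $\cos\varphi$. Therefore $\|\Psi-\Psi'\|\ge\|\Psi'\|\sin\varphi$, and
$$
|q-q'|\le\|\mathrm{ev}\|^2\,\frac{\|\Psi-\Psi'\|}{\|\Psi'\|}\qquad\text{for all }x,t. \tag{2.9}
$$

## 3 Characteristics of the elementary vector breathers

First, we dress by a single mode $v(w)$. By (2.5), the result is again a plane wave, with amplitudes
$$
a_l'=a_l-(w-w^*)\frac{a_l}{w+b_l}=a_l\,\frac{w^*+b_l}{w+b_l}.
$$
Since $|a_l'|=|a_l|$, the functions $f$ and $\Omega$ do not change. Using (2.5) again, we find
$$
\chi(f(z))\,v(z)=v(z)-\frac{w-w^*}{z-w^*}\,v(w)=\frac{z-w}{z-w^*}\,v'(z),
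$$
where $v'(z)$ is formed with $a'$. Null modes are orthogonal to $v(w)$ and are unchanged. Dressing by a null mode $\mathbf e_l$ leaves the plane wave unchanged and rescales only $\mathbf e_l$.

Accordingly, for different modes $\nu$ and $\beta$ we define the nonzero number
$$
\sigma(\nu,\beta)=\begin{cases}(z_\nu-z_\beta)/(z_\nu-z_\beta^*)&\text{if neither mode is null},\\ (\mu_\nu-\mu_\beta)/(\mu_\nu-\mu_\beta^*)&\text{if both are null and }v_\nu=v_\beta,\\ 1&\text{otherwise}.\end{cases}
$$
Iterating the calculation gives the following rule.

**Lemma 1.** *Dressing by a set $\mathcal I$ of single modes gives the plane wave with amplitudes*
$$
a_l^{\mathcal I}=a_l\prod_{\beta\in\mathcal I,\ \beta\text{ not null}}\frac{z_\beta^*+b_l}{z_\beta+b_l}. \tag{3.1}
$$
*It sends each mode $\nu\notin\mathcal I$ to the corresponding mode of the new plane wave, multiplied by $\sigma_{\mathcal I}(\nu)=\prod_{\beta\in\mathcal I}\sigma(\nu,\beta)$.*

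Secondly, we take two modes $i,j$ at the same $\mu$, with $h_i<h_j$. The *elementary breather of type $(i,j)$* is
$$
q^{ij}_l(x,t;a,\rho)=e^{\mathrm{i}\vartheta_l}\left[a_l-(\mu-\mu^*)\frac{(yy^\dagger)_{l0}}{|y|^2}\right],\qquad y=e^{\theta_i}v_i+\rho\,e^{\theta_j}v_j,\quad\rho\ne0. \tag{3.2}
$$
It is localized along a line $x+V_{ij}t=\text{const}$, with characteristic length $(h_j-h_i)^{-1}$. Its velocity parameter, wave number and frequency are
$$
V_{ij}=\frac{g_j-g_i}{h_j-h_i},\qquad k_{ij}=\operatorname{Re}(z_j-z_i),\qquad\omega_{ij}=\operatorname{Re}\big(\Omega(z_j)-\Omega(z_i)\big). \tag{3.3}
$$
Thus $V_{ij}$ is the slope of the segment $P_iP_j$.

The constant $\rho$ displaces the breather by $-\ln|\rho|/(h_j-h_i)$ and shifts its internal phase by $\arg\rho$. From $y_x=\mathrm{i}Ly$ we get $|q^{ij}|^2=A^2+\partial_x^2\ln|y|^2$. Hence every elementary breather carries the positive excess mass $2(h_j-h_i)$.

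## 4 Resonance interactions and the polygon rule

For a set $B$ of modes, put $P_B=(h_B,g_B)=\sum_{\nu\in B}P_\nu$. We introduce the polygons
$$
\Pi_m=\operatorname{conv}\{P_B:\ B\text{ is a basis of }C_m\},\qquad\Pi=\Pi_1+\dots+\Pi_N. \tag{4.1}
$$
The Minkowski sum $\Pi$ is the convex hull of the points $P_B$ over all bases of $C$. We assume that it is not contained in a vertical line. If it is a segment, it has one upper and one lower edge.

Let $t>0$ and $c=x/t$, so that $|e^{\theta_B}|=e^{t(g_B+ch_B)}$. The function
$$
H(c)=\max_{B\text{ basis}}(g_B+ch_B)
$$
is piecewise linear. Its corners are at $c=-V$, where $V$ runs over the slopes of the upper edges $\mathcal E$ of $\Pi$. Divide the $c$-axis into closed intervals $\mathcal J_{\mathcal E}$, each containing only the corner of $\mathcal E$, as an interior point.

If $P_B\notin\mathcal E$, then $H(c)-g_B-ch_B$ is positive on $\mathcal J_{\mathcal E}$. It has finitely many linear pieces, so it is bounded below by some $\gamma>0$, even when the interval is unbounded.

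Let $\Psi_{\mathcal E}$ be the part of (2.8) with $P_B\in\mathcal E$. The $u_B$ are independent, so
$$
\|\Psi_{\mathcal E}\|\ge\text{const}\cdot e^{tH(c)},\qquad\|\Psi-\Psi_{\mathcal E}\|\le\text{const}\cdot e^{t(H(c)-\gamma)},\qquad c\in\mathcal J_{\mathcal E}.
$$

The truncation $\Psi_{\mathcal E}$ itself belongs to a solution $q^{\mathcal E}$ of the form (2.7). To see this, multiply row $\nu$ of $C$ by $e^{\tau(g_\nu-Vh_\nu)}$ and let $\tau\to\infty$. After normalization, only the minors of largest weight in each block survive. The Grassmannian is closed, so they are again the minors of a matrix. Now (2.9) gives
$$
q=q^{\mathcal E}+O(e^{-\gamma|t|})\qquad\text{uniformly for }x/t\in\mathcal J_{\mathcal E}. \tag{4.2}
$$
For $t<0$ the same argument applies with the minimum and the lower edges.

It remains to identify $q^{\mathcal E}$. Call a mode *active* if its row in $C$ is nonzero. We say that the data are *in general position* if active modes at the same eigenvalue have different $h$, and the velocities $V_{ij}$ of all such pairs are distinct.

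Give the modes any real weights, and let $B,B'$ be bases of largest total weight. For $\nu\in B\setminus B'$, the Plücker relation
$$
\Delta_B\Delta_{B'}=\sum_{\beta\in B'\setminus B}\pm\Delta_{B-\nu+\beta}\,\Delta_{B'-\beta+\nu}
$$
provides a $\beta$ for which both exchanged sets are bases. Then $\nu$ and $\beta$ belong to the same eigenvalue, and by maximality they have equal weights.

For the weights $g_\nu-Vh_\nu$, general position allows only one such pair. Hence $\mathcal E$ carries exactly two bases, $\mathcal I\cup\{i\}$ and $\mathcal I\cup\{j\}$, with $h_i<h_j$. It follows that
$$
\Psi_{\mathcal E}=e^{\theta_{\mathcal I}}\left(\Delta_{i,\mathcal I}\,e^{\theta_i}u_i+\Delta_{j,\mathcal I}\,e^{\theta_j}u_j\right)\wedge u_{\mathcal I},
$$
where $\Delta_{\nu,\mathcal I}$ is the minor with row $\nu$ placed first. Dressing first by $\mathcal I$ and applying Lemma 1, we obtain
$$
q^{\mathcal E}=q^{ij}(x,t;a^{\mathcal I},\rho_{\mathcal E}),\qquad\rho_{\mathcal E}=\frac{\Delta_{j,\mathcal I}\,\sigma_{\mathcal I}(j)}{\Delta_{i,\mathcal I}\,\sigma_{\mathcal I}(i)}. \tag{4.3}
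$$
The upper edges of $\Pi$ are translates of those of the $\Pi_m$, and likewise for the lower edges.

With the weights $\pm h_\nu$, the exchange argument shows that each $C_m$ has a unique leftmost and a unique rightmost basis. Both boundary chains of $\Pi_m$ join these two bases. So, for any function $\phi$ on the modes at $\mu_m$,
$$
\sum_{\text{lower edges }(i,j)}(\phi_j-\phi_i)=\sum_{\text{upper edges }(i,j)}(\phi_j-\phi_i). \tag{4.4}
$$
Taking $\phi=\operatorname{Re}z$ and $\phi=\operatorname{Re}\Omega(z)$ completes the proof of the following result.

**Theorem 1.** *The solution (2.7) satisfies (4.2) on the whole $x$-axis, with the lower edges of $\Pi$ as $t\to-\infty$ and the upper edges as $t\to+\infty$. In general position, each $q^{\mathcal E}$ is the elementary breather (4.3). The incoming breathers with eigenvalue $\mu_m$ are then the lower edges of $\Pi_m$, and the outgoing ones are its upper edges. For each $m$ they obey the resonance conditions*
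$$
\sum_{\rm in}k_{ij}=\sum_{\rm out}k_{ij},\qquad\sum_{\rm in}\omega_{ij}=\sum_{\rm out}\omega_{ij}.
$$

In particular, the other eigenvalues affect a resonance only through the shifts in (4.3).

We now turn to the background of [10]. After a unitary rotation, it has $n=2$, $a=(A,0)$ and $b=0$. As in [10], put $\lambda=A\sinh(\xi+\mathrm{i}\alpha)$ with $\xi>0$ and $0<\alpha<\pi$. The modes at $\mu=2\lambda^*$ are
$$
z_0=0,\qquad z_-=-Ae^{-\xi+\mathrm{i}\alpha},\qquad z_+=Ae^{\xi-\mathrm{i}\alpha},
$$
with $P_0=(0,0)$ and $h_\pm=Ae^{\pm\xi}\sin\alpha$. Types I, II and III are the pairs $(-,+)$, $(0,-)$ and $(0,+)$. From (3.3),
$$
V_{0\pm}=\pm2Ae^{\pm\xi}\cos\alpha+\epsilon A^2\left[e^{\pm2\xi}(4\cos^2\alpha-1)-3\right],
$$
and therefore
$$
V_{\rm III}-V_{\rm II}=4AD\cosh\xi,\qquad D=\cos\alpha+\epsilon A\sinh\xi\,(4\cos^2\alpha-1). \tag{4.5}
$$

For rank one with three nonzero constants, $\Pi$ is the triangle $P_0P_-P_+$. Its middle vertex $P_-$ lies below the side $P_0P_+$ exactly when $D>0$. For rank two with three nonzero minors, the vertices are $P_0+P_-+P_+-P_\nu$, so the triangle is turned through $180^\circ$.

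If $D=0$, the three points lie on a line of some slope $V$. The ratios of the moduli in (2.8) then depend only on $x+Vt$. By (2.9), on each side $q$ differs from a plane wave by $O(e^{-\gamma|x+Vt|})$, uniformly in $t$. We conclude:

**Theorem 2.** *The one-pole solution of [10] with three nonzero constants is the fusion $\mathrm{I}+\mathrm{II}\to\mathrm{III}$ if $D>0$, and the decay $\mathrm{III}\to\mathrm{I}+\mathrm{II}$ if $D<0$. If $D=0$, it is a bound state that never splits. For $D\ne0$, a rank-two pole at the same eigenvalue with three nonzero minors gives the opposite process.*

**Remark 1.** For $\epsilon=0$ the direction is given by the sign of $\cos\alpha$, which is the rule stated in [10]. However, for every $\alpha\neq\pi/3,\,2\pi/3$, the direction reverses at
$$
\epsilon_c=\frac{\cos\alpha}{A\sinh\xi\,(1-4\cos^2\alpha)}.
$$
For example, $\alpha=2\pi/5$ gives $\epsilon_c=(2A\sinh\xi)^{-1}$. For $\alpha=\pi/2$ and $\epsilon>0$ the process is always a decay. The reversal by a rank-two pole has a known analogue in the three-wave system [15].

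## 5 Number of breathers in a resonance

By Theorem 1 it is enough to consider $N=1$. Fix $\epsilon$ and let $p,p'\ge1$. We say that the process $p\to p'$ *occurs* with $n$ components if some plane wave, eigenvalue and matrix $C$ in general position give $p$ incoming and $p'$ outgoing breathers.

**Realization of configurations.** Firstly, we show that the equation places no restriction on the shape of the configuration $P_0,\dots,P_n$. We use the classical Hermite–Biehler argument.

Take any distinct $z_0,\dots,z_n$ in the lower half-plane, and write $\prod(z-z_\nu)=F_1+\mathrm{i}F_2$ with real polynomials $F_1,F_2$. Then $F_1$ is monic of degree $n+1$, and $F_2$ has degree $n$ with leading coefficient $\eta=-\sum\operatorname{Im}z_\nu>0$.

On the real axis $F_1/F_2=\cot\varphi$, where $\varphi=\sum\arg(z-z_\nu)$ decreases from $(n+1)\pi$ to $0$ with $\varphi'<0$. So $F_1/F_2$ has $n$ real simple poles with negative residues. This means that $\eta F_1/F_2=f+c_0$, with $c_0$ real and $f$ as in (2.4). At each $z_\nu$ we get $f(z_\nu)=-c_0-\mathrm{i}\eta$. Hence the $z_\nu$ are the modes of one eigenvalue on some plane wave.

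For $z=u-\mathrm{i}h$, formula (2.6) gives
$$
g+3\epsilon A^2h=h\left[2u+\epsilon(3u^2-h^2)\right].
$$
The $u$-derivative of the right side equals $2$ at $(u,h)=(0,1)$. By the inverse function theorem, any $n+1$ distinct points can be realized, up to a positive scaling, a translation and the shear $g\mapsto g-3\epsilon A^2h$. These maps preserve upper edges, lower edges and general position.

Reflecting a configuration in the $h$-axis shows that $p\to p'$ occurs if and only if $p'\to p$ does.

**Exact bounds.** For rank one, $\Pi$ is the convex hull of at most $n+1$ arbitrary points. So $p\to p'$ occurs with rank one exactly when $p+p'\le n+1$.

For any rank, number the active modes by increasing $h$ and take $\phi_\nu=\nu$ in (4.4). This gives
$$
p'\le\sum_{\rm out}(j-i)=\sum_{\rm in}(j-i)\le pn. \tag{5.1}
$$
For $p=1$ the bound is attained with rank one.

**Upper bound.** Secondly, place a token on each point of the leftmost basis and follow the upper boundary of $\Pi$. Each edge moves one token rightwards to an unoccupied point, and the slopes of the moves strictly decrease. We claim that any such sequence of moves, on $n_0$ points in general position, has length
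$$
m\le4n_0^{4/3}. \tag{5.2}
$$
The argument is Dey's [11].

Each token $T$ traces a concave path. For real $V$, its position after all moves of slope greater than $V$ maximizes $g-Vh$ on this path. Denote the maximum by $H_T(V)$. It is continuous in $V$.

Suppose that a move of $T$ with slope $V_1$ crosses a move of $T'$ with slope $V_2<V_1$ at a point $X$. No three points are collinear, so $X$ is interior to both moves. Comparing with the value of $g-Vh$ at $X$, we get
$$
H_T(V_1)<H_{T'}(V_1),\qquad H_T(V_2)>H_{T'}(V_2).
$$
Hence $H_T(V)=H_{T'}(V)$ for some $V\in(V_2,V_1)$. At this $V$ the two tokens occupy two distinct points on a line of slope $V$. We assign this pair of points to the crossing.

The pair determines $V$, and hence the two tokens. It also determines $X$. Indeed, suppose that the same paths cross again at $X'$, to the right of $X$. By concavity, both slopes at $X$ are at least the slope of $XX'$, and both slopes at $X'$ are at most that slope. The two open slope intervals are therefore disjoint.

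So the simple graph formed by the moves has at most $n_0^2/2$ crossings. The crossing lemma [16] states that a drawing of a simple graph with $n_0$ vertices and $m\ge4n_0$ edges has at least $m^3/(64n_0^2)$ crossings. Thus $m<4n_0$ or $m^3\le32n_0^4$, which proves (5.2).

For $p\ge n$ we obtain $p'\le4(n+1)^{4/3}\le11n^{4/3}$.

For $p<n$, divide the ordered active modes into groups of at most $p$ consecutive modes, using at most $n/p$ cuts. Apply (4.4) with $\phi$ equal to $0$ on the left of a cut and $1$ on its right. It shows that at most $p$ outgoing moves pass over that cut. So at most $n$ moves join different groups.

Now fix a group and keep only the moves with an endpoint in it. At most $2p$ of them have their other endpoint outside. Replace each outside endpoint by a separate copy, used by that move only, and give the copy a token if the move starts there. After a small perturbation into general position, this is an admissible sequence of moves on at most $3p$ points. There are at most $2n/p$ groups, so (5.2) gives
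$$
p'\le n+\frac{2n}{p}\cdot4(3p)^{4/3}\le36\,np^{1/3}. \tag{5.3}
$$

**Lower bound.** Finally, we construct large resonances. We combine Eppstein's use of transversal matroids [12] with Elekes's grid of points and lines (see [17, Section 4.2]).

Let $w,T\ge1$ be integers and $K=\lceil w^{1/3}\rceil$. Choose $w$ distinct integer pairs $c=(c_1,c_2)$ with $1\le c_1\le K$ and $1\le c_2\le K^2$. The path $c$ has the vertices
$$
\big(h,\ c_1j+c_2-\psi(h)\big),\qquad h=(K+2)\tau+j,\quad0\le\tau<T,\quad0\le j\le K+1,
$$
where $\psi$ is specified below.

A vertex with $1\le j\le K$ is called *shared* and has the label $(h,c_1j+c_2)$. A vertex with $j=0$ or $j=K+1$ is called *private* and has a label of its own. Different labels may for now occupy the same position. Since $K^3\le8w$, the number of labels is at most $T(2K^3+2w)\le18wT$.

Choose $\psi$ with second difference $1/(K+1)$ at shared abscissas and $(K+1)^2$ at private ones. The second difference of $c_1j+c_2$, as a function of $h$, is zero at the former and at most $K(K+2)$ at the latter. Hence every path is strictly concave. Within period $\tau$, its slopes lie in the interval
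$$
(c_1-\psi_\tau-1,\ c_1-\psi_\tau], \tag{5.4}
$$
where $\psi_\tau$ is the first difference of $\psi$ at the start of the period. Two paths with a common label have different $c_1$, so their intervals (5.4) are disjoint.

Add to each path two privately labelled ends at $(-1,-M)$ and $((K+2)T,-M)$, with $M$ so large that strict concavity persists. Reflect the paths in the line $g=-M$, using a new copy of all labels except the ends. This gives $w$ convex polygons $\Lambda_c$ with at most $38wT$ labels in total.

Now delete vertices other than the ends from the upper paths, one vertex of one path at a time, taking the shared vertices first. The total number of upper edges takes every value from $wTK$ down to $w$. Do the same, independently, for the lower paths.

While a shared vertex remains, its two edges are chords within one period, so their slopes still lie in (5.4) or its reflection. Therefore no nonzero linear function attains its maxima over two of the polygons at the same label. This property and the edge counts survive a small perturbation of the labelled points, which puts them in general position.

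Let $C$ have one column for each $c$, with algebraically independent entries on the labels of $\Lambda_c$ and zeros elsewhere. A set of labels is a basis exactly when it consists of distinct representatives of the $\Lambda_c$. Thus $\Pi\subset\sum_c\Lambda_c$. Conversely, each vertex of $\sum_c\Lambda_c$ is a sum of vertices maximizing one linear function, and these have distinct labels. Hence $C$ has rank $w$ and $\Pi=\sum_c\Lambda_c$.

No two polygons have a common edge, so by general position their edge counts add. It follows that $p\to p'$ occurs whenever
$$
38wT\le n,\qquad w\le p,\,p'\le wTK, \tag{5.5}
$$
the unused modes being given zero rows.

Suppose that $p\le p'\le n\min(p,n)^{1/3}/400$. This forces $n\ge400$. Take $w=\min(p,\lfloor n/38\rfloor)$ and $T=\lfloor n/(38w)\rfloor$. Then $w\ge\min(p,n)/76$ and $T\ge n/(76w)$, so
$$
wTK\ge76^{-4/3}\,n\min(p,n)^{1/3}\ge p'.
$$
Thus (5.5) holds. Collecting the results of this section, we have proved:

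**Theorem 3.** *Let $\epsilon\in\mathbb R$ and $1\le p\le p'$. The processes $p\to p'$ and $p'\to p$ either both occur or both fail to occur, and the following statements hold.*

1. *They occur with rank one if and only if $p+p'\le n+1$.*
2. *For $p=1$, they occur with some rank if and only if $p'\le n$.*
3. *They occur if $p'\le\frac1{400}\,n\min(p,n)^{1/3}$, and they do not occur if $p'>36\,n\min(p,n)^{1/3}$.*

*In particular, the largest number of breathers generated by one eigenvalue has exact order $n^{4/3}$.*

**Remark 2.** For $n=2$ there are at most three bases, so $1\leftrightarrow2$ is the only inelastic process on any plane wave.

For $n=3$, the process $p\to p'$ occurs exactly when $p,p'\le3$. Indeed, rank one gives all cases with $p+p'\le4$, and there are never more than six bases. A hexagon needs all six bases of rank two, so it is centrally symmetric and gives $3\to3$. It arises when one point $P_\nu$ lies inside the triangle of the others. Making one minor vanish leaves a pentagon, which gives $2\leftrightarrow3$ because (5.1) excludes $1\leftrightarrow4$.

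## 6 Resonances as limits of elastic collisions

Suppose that every pole has rank one and at most two nonzero constants. Then each $\Pi_m$ is a segment or a point. By Theorem 1, in general position the same breathers enter and leave, so the collision is elastic. We now show that such solutions approximate all the others.

Let $N=1$, with rank $r$, and put $d=n+1-r$. By column operations, we may assume that the rows of $C$ in some basis $B$ form the identity matrix. Denote the remaining entries by $X_{ji}$, where $i\in B$ and $j\notin B$.

We use a seed $\hat a$ with $|\hat a_l|=|a_l|$ and constants $\hat X_{ji}$, both to be chosen later. The modes of this seed depend holomorphically on $\mu$ near $\mu_1$. Put
$$
\mathbf F_\nu(\mu)=e^{-\mathrm{i}\mu s}e^{\theta_\nu(\mu)}v_\nu(\mu).
$$
Take the eigenvalues $\mu_{ij}=\mu_1+\delta\tau_{ij}$, with fixed distinct numbers $\tau_{ij}$. Let $q^\delta$ be the solution (2.7) whose space $Z$ is spanned by the two-mode functions
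$$
\mathbf F_i(\mu_{ij})+\hat X_{ji}\prod_{j'\notin B,\ j'\ne j}(\mu_{ij}-\mu_{ij'})\;\mathbf F_j(\mu_{ij}),\qquad i\in B,\ j\notin B. \tag{6.1}
$$

For each $i$, replace these $d$ functions by their divided differences of orders $\kappa=0,\dots,d-1$ with respect to the nodes $\mu_{ij}$. This does not change $Z$. For $\kappa<d-1$, the second term of (6.1) contributes $O(\delta^{d-1-\kappa})$. For $\kappa=d-1$, it contributes exactly $\sum_j\hat X_{ji}\mathbf F_j(\mu_{ij})$. As $\delta\to0$, the new functions therefore tend to
$$
\frac{\mathbf F_i^{(\kappa)}(\mu_1)}{\kappa!}\quad(0\le\kappa\le d-2),\qquad
\frac{\mathbf F_i^{(d-1)}(\mu_1)}{(d-1)!}+\sum_{j\notin B}\hat X_{ji}\mathbf F_j(\mu_1). \tag{6.2}
$$
The convergence holds in $L^2$ and at $s=0$, locally uniformly in $(x,t)$.

The functions (6.2) are independent, because $\mathbf F_i^{(\kappa)}$ equals $(-\mathrm{i}s)^\kappa\mathbf F_i$ plus terms of lower degree in $s$. Their Gram matrix is thus invertible. Hence $q^\delta$ converges locally uniformly to the expression (2.7) formed from (6.2).

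To identify this limit, we consider a second family. It is spanned by the set $\mathcal I_\delta$ of single modes $\mathbf F_i(\mu_1+\kappa\delta)$, with $i\in B$ and $1\le\kappa\le d-1$, together with
$$
\mathbf F_i(\mu_1)+\gamma_\delta\sum_{j\notin B}\hat X_{ji}\mathbf F_j(\mu_1),\qquad\gamma_\delta=(d-1)!\,(-\delta)^{d-1}.
$$
Its divided differences also tend to (6.2), so the two families have the same limit. By Lemma 1, the second family is exactly the one-pole solution of rank $r$ on the seed $\hat a^{\mathcal I_\delta}$, with constants
$$
\hat X_{ji}\,\frac{\gamma_\delta\,\sigma_{\mathcal I_\delta}(j)}{\sigma_{\mathcal I_\delta}(i)}. \tag{6.3}
$$

The factor $\sigma_{\mathcal I_\delta}(j)$ has a nonzero limit, since $j\notin B$. In $\sigma_{\mathcal I_\delta}(i)$, exactly $d-1$ factors tend to zero. Each does so to first order in $\delta$. For a null mode this is clear, and otherwise it follows from $dz_i/d\mu=1/f'(z_i)\neq0$.

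So the quotient in (6.3) has a finite nonzero limit. Also, $\hat a_l^{\mathcal I_\delta}$ tends to $\hat a_l$ times a constant of modulus one. Neither limit factor depends on $\hat X$ or on the phases of $\hat a$. We can therefore choose $\hat a$ and $\hat X$ so that the limiting data are $a$ and $X$.

For $N>1$ we apply the construction at all poles simultaneously. The additional factors $\sigma$ have nonzero limits, so the argument is unchanged.

Finally, different poles in (6.1) use different pairs $(i,j)$, and $\hat X_{ji}\ne0$ only if both modes are active for $q$. Hence general position of $q$ implies that of $q^\delta$ for small $\delta$. This proves:

**Theorem 4.** *Every solution (2.7) is a locally uniform limit of solutions $q^\delta$ with $\sum_mr_m(n+1-r_m)$ distinct poles of rank one, each having at most two nonzero constants. Their eigenvalues merge to $\mu_1,\dots,\mu_N$, and their seed differs from the original one only by constant phases. If the original data are in general position, then for small $\delta$ each $q^\delta$ is an elastic collision of elementary breathers.*

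**Remark 3.** This also describes the long junction seen in the plots of [4, 10]. On the background of Theorem 2, with $D\neq0$, consider the I + II collision spanned by
$$
\mathbf F_-(\mu_1)+\mathbf F_+(\mu_1),\qquad\mathbf F_-(\mu_1+\delta)+\mathbf F_0(\mu_1+\delta).
$$
Near the origin it converges to a rank-two resonance as $\delta\to0^+$.

Now move the origin to the point where $\operatorname{Re}\theta_+=0$ and $\operatorname{Re}\theta_-=\ln(1/\delta)$. The two functions then take the form (6.1), with $B=\{-\}$ and $|\hat X_{ji}|\to1$. Along any sequence on which the phases converge, the limit is a rank-one resonance.

By Theorem 2, the collision therefore contains both a fusion and a decay. Solving for the time of the second point and using (4.5), we find that they are separated by the time
$$
\frac{\ln(1/\delta)}{2A^2(1+e^{-2\xi})\,|D|\sin\alpha}.
$$

## 7 Conclusion

This paper has described the resonance interactions of vector breathers in the focusing $n$-component Hirota equation, for dressing matrices with simple poles of arbitrary rank.

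First, the incoming and outgoing breathers were identified with the lower and upper edges of convex polygons, with explicit shifts and a uniform exponential error bound. For two components this gives the criterion (4.5), by which the higher-order terms can reverse or suppress the resonance. Next, the possible numbers of breathers were determined exactly for rank one, for the decay of one breather and for $n\le3$, and up to absolute constants in general. Finally, every resonance was obtained from elastic collisions by merging eigenvalues. All results include the Manakov case $\epsilon=0$.

The constants in Theorem 3 are not optimized, and its existence statements allow the background to be chosen. Branch-point eigenvalues, multiple poles and stability under perturbations are not treated.
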